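# A bijection and a lattice sum: a short proof of the Griffin–Jameson–Trebat-Leder theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffin, Jameson and Trebat-Leder determined the congruences, filtration and modularity of the $p$-regularized Bloch–Okounkov brackets $\mathcal Q_k^{(p)}$. We prove all five parts of their theorem from the definitions and classical facts about Eisenstein series. Deleting one row of a partition gives the $q$-expansions. Liouville's theorem then turns their generating function into an absolutely convergent lattice sum, whose modularity is a change of summation index. Neither the Bloch–Okounkov theorem nor the theory of theta functions or Jacobi forms is used.

## 1. Introduction

### The theorem

We pad partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ with zeros. The *arms* of $\lambda$ are the nonnegative terms of the strictly decreasing sequence $\lambda_i-i$. Its *legs* are the arms of the conjugate partition. Together they are the Frobenius coordinates of $\lambda$.

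Define $\beta_k$ by $\frac{x/2}{\sinh(x/2)}=\sum\beta_kx^k$. For $k\ge1$ put

$$Q_k(\lambda)=\beta_k+\frac1{(k-1)!}\Big(\sum_{\text{arms }a}(a+\tfrac12)^{k-1}-\sum_{\text{legs }b}(-b-\tfrac12)^{k-1}\Big).$$

To obtain $Q_k^{(p)}$, replace $\beta_k$ by $(1-p^{k-1})\beta_k$ and omit the terms with $p\mid 2a+1$ or $p\mid 2b+1$. Set

$$\langle f\rangle_q=\frac{\sum_\lambda f(\lambda)q^{|\lambda|}}{\sum_\lambda q^{|\lambda|}},\qquad
\mathcal Q_k=2^{k-2}(k-1)!\,\langle Q_k\rangle_q,\qquad
\mathcal Q_k^{(p)}=2^{k-2}(k-1)!\,\langle Q_k^{(p)}\rangle_q .$$

The constant term of $\mathcal Q_k$ is

$$\alpha_k=2^{k-2}(k-1)!\,\beta_k=(1-2^{k-1})\frac{B_k}{2k}.$$

We write $q^x=e^{2\pi ix\tau}$ for $\operatorname{Im}\tau>0$, and $E_k$ for the Eisenstein series with constant term $1$. The quasimodular forms of weight $k$ on $\Gamma$ are the sums $\sum_j g_jE_2^j$ with $g_j\in M_{k-2j}(\Gamma)$ [KZ]. A $p$-adic modular form is a $p$-adic limit, uniform in the coefficients, of level one modular forms with rational coefficients. The filtration of a series modulo $p$ is the least weight of a $p$-integral level one modular form congruent to it.

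**Theorem** ([GJT, Theorem 1.1]). *Let $p\ge5$ be prime, and let $k,k_1,k_2$ be positive and even.*

**(a)** *If $k_1,k_2\not\equiv0\pmod{p-1}$ and $k_1\equiv k_2\pmod{\phi(p^r)}$, then $\mathcal Q_{k_1}^{(p)}\equiv\mathcal Q_{k_2}^{(p)}\pmod{p^r}$.*

**(b)** *If $k\not\equiv0\pmod{p-1}$, then $\mathcal Q_k^{(p)}=\lim_{r\to\infty}\mathcal Q_{k+\phi(p^r)}$ is a $p$-adic modular form of weight $k$.*

**(c)** *If $k<p$, then $\mathcal Q_k$ and $\mathcal Q_k^{(p)}$ have filtration $k(p+1)/2$ modulo $p$. When $k=p-1$, one first subtracts $\alpha_kE_k$ from each.*

**(d)** *$\mathcal Q_k^{(p)}$ is a quasimodular form of weight $k$ on $\Gamma_0(p^2)$.*

**(e)** *We have $\mathcal Q_k^{(p)}(\tau)=\mathcal Q_k(\tau)-p^{k-1}\mathcal Q_k(p^2\tau)-p^{k-1}f_k^{(p)}(\tau)$, where*

$$f_k^{(p)}=\sum_{\substack{n\ge1\\ p\nmid n}}\ \sum_{\substack{m\ge1\\ m\text{ odd}}}(-1)^{n-1}m^{k-1}q^{n(n+pm)/2}.$$

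*Every exponent $s$ occurring in $f_k^{(p)}$ satisfies $\left(\frac sp\right)=\left(\frac2p\right)$.*

Two points in this statement differ from the printed one. Neither weakens it.

- For odd $k$, conjugation gives $\mathcal Q_k=\mathcal Q_k^{(p)}=0$, as noted in [GJT]. Then (a), (b) and (d) are trivial, while (c) and the formula in (e) can only be meant for even $k$.
- Part (c) is printed without its last sentence. But $\alpha_{p-1}$ has $p$-adic valuation $-1$; for example, $\alpha_4=7/240$. So for $k=p-1$ neither series has a reduction modulo $p$, and a correction is necessary.

### Previous proofs

The proof in [GJT] uses:

1. the Bloch–Okounkov formula for the one-point function as a reciprocal theta function [BO];
2. the transformation laws of that theta function;
3. a non-holomorphic raising operator for Jacobi forms, together with residues of real-analytic functions;
4. the partial fraction expansion of the crank generating function;
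5. Zagier's formula for the leading coefficient of a $q$-bracket as a polynomial in $E_2$ [Z, Theorem 2].

Zagier [Z] gave a very short proof of the Bloch–Okounkov theorem, and Hong-Minh and Mozgovoy [HM] recently gave another proof using Fock spaces. Both concern level one. Van Ittersum [vI] reproved (d), and extended it to products and composite levels, by developing the theory of Taylor coefficients of meromorphic quasi-Jacobi forms.

### What is new

The contribution is the proof. All five ingredients above are replaced by one bijection (Lemma 1) and one identity (Lemma 2), both proved in full.

The new step is to express the brackets through the Gaussian-weighted lattice sum of Lemma 2. This treats levels $1$ and $p^2$ at once. It leads to a single formula, (7), from which (b), (c) and (d) all follow. We also obtain two points left implicit in [GJT]: holomorphy at the cusps in (d), and $p$-integrality of the lower-order coefficients in (c). We do not treat products of the $Q_k$.

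Some of the ingredients have precedents. The formula in Lemma 1 is known: [BM, Example 1] derives it from the triple product identity, and [HSS, HSY, K] treat equivalent counts, the last two by related bijections. The recurrence we use is the coefficientwise form of the $q$-difference equation in [BO]. For $N=1$, Lemma 2 expands the reciprocal of a modified Weierstrass $\sigma$-function, and such Gaussian sums occur in work of Whittaker [W] and Perelomov [P]. Multiplication by $\exp(\text{const}\cdot E_2z^2)$ is a standard device for Jacobi forms. We assume no result from these sources.

### Classical facts used

Besides elementary complex analysis, we use the following facts. None involves partitions, and the arithmetic ones, (F3)–(F5), also underlie the proof in [GJT].

**(F1)** The function $E_2^*=E_2-3/(\pi\operatorname{Im}\tau)$ transforms with weight $2$ under $\mathrm{SL}_2(\mathbb Z)$ [DS, §1.2].

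**(F2)** A power series in $q$ with polynomially bounded coefficients that transforms with weight $k$ under a congruence subgroup is holomorphic at all cusps [DS, Proposition 1.2.4].

**(F3)** (Kummer, von Staudt.) For even $k\not\equiv0\pmod{p-1}$, the number $(1-p^{k-1})B_k/k$ is $p$-integral, and its class modulo $p^r$ depends only on $k$ modulo $\phi(p^r)$. The number $B_{p-1}$ has $p$-adic valuation $-1$.

**(F4)** (Serre [S, §§1.4, 2.1].) $E_2$ is a $p$-adic modular form of weight $2$. Hence every level one quasimodular form with rational coefficients is a $p$-adic modular form of the same weight.

**(F5)** (Swinnerton-Dyer [SD, Theorem 2, Lemma 5].) We have $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2\pmod p$. A $p$-integral level one modular form $g$ is a polynomial in $E_4,E_6$ with $p$-integral coefficients. Let $\tilde g\in\mathbb F_p[X,Y]$ be the reduction of that polynomial. Then $\tilde E_{p-1}$ is nonconstant and coprime to $\tilde E_{p+1}$. If $\tilde E_{p-1}\nmid\tilde g$, the filtration of $g$ equals its weight.

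From now on, $k$ is even and $m$ runs over the positive odd integers.

## 2. A bijection: parts (a) and (e)

**Lemma 1.** *For $a\ge0$, let $u_a$ be the $q$-bracket of the indicator function of "$a$ is an arm of $\lambda$". Then*

$$u_a=\sum_{n\ge1}(-1)^{n-1}q^{n(n+2a+1)/2}.$$

*Proof.* Suppose $\lambda_i-i=a$. Delete row $i$ and add one box to each row above it:

$$\mu=(\lambda_1+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\lambda_{i+2},\dots).$$

Then $|\mu|=|\lambda|-(a+1)$. Also $\mu_j-j\ge a+2$ for $j<i$, and $\mu_j-j\le a$ for $j\ge i$. So $a+1$ is not an arm of $\mu$.

Conversely, if $a+1$ is not an arm of a partition $\mu$, these inequalities hold for a unique $i$. Then $(\mu_1-1,\dots,\mu_{i-1}-1,\,a+i,\,\mu_i,\mu_{i+1},\dots)$ is a partition, and it is the unique preimage of $\mu$. Therefore

$$u_a=q^{a+1}(1-u_{a+1}).$$

Iterating gives the formula. ∎

By conjugation, legs and arms contribute equally to $\langle Q_k\rangle_q$. Hence $\mathcal Q_k=\alpha_k+\sum_{a\ge0}(2a+1)^{k-1}u_a$, and likewise

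$$\mathcal Q_k^{(p)}=(1-p^{k-1})\alpha_k+\sum_{p\,\nmid\,2a+1}(2a+1)^{k-1}u_a. \tag{1}$$

For odd $N\ge1$ and $k\ge 2$, define

$$S_{k,N}=\alpha_k+\sum_{n\ge1}\sum_m(-1)^{n-1}m^{k-1}q^{n(n+Nm)/2}.$$

The terms omitted in (1) are those with $2a+1=pm$. So Lemma 1 gives

$$\mathcal Q_k=S_{k,1},\qquad \mathcal Q_k^{(p)}=S_{k,1}-p^{k-1}S_{k,p}. \tag{2}$$

**Proof of (a).** In (1) we have $u_a\in\mathbb Z[[q]]$. Apply Euler's theorem to $(2a+1)^{k-1}$ and $2^{k-1}$, and apply (F3) to $(1-p^{k-1})B_k/k$. ∎

**Proof of (e).** In $S_{k,p}$, the constant term and the terms with $p\mid n$ add up to $S_{k,1}(p^2\tau)$. The remaining terms form $f_k^{(p)}$, so (2) gives the identity. Their exponents $s$ satisfy $2s\equiv n^2\not\equiv0\pmod p$, whence $\left(\frac sp\right)=\left(\frac2p\right)$. ∎

## 3. A lattice sum

Fix an odd $N\ge1$, and put $v=N^2\operatorname{Im}\tau$ and $t=\pi iz$. Consider

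$$A(z)=A(z,\tau)=\sum_{n\in\mathbb Z}(-1)^nq^{n^2/2}\,\frac{\pi}{\sin\pi(z+nN\tau)}.$$

This series defines a meromorphic function of $z$. Its poles are simple and lie at the lattice points $\omega=nN\tau+\ell$, with $n,\ell\in\mathbb Z$. The residue at $\omega$ is $(-1)^{n+\ell}q^{n^2/2}$.

The function $A$ generates the $S_{k,N}$. Indeed, $\pi/\sin\pi w=-2\pi i\sum_me^{\pi imw}$ for $\operatorname{Im}w>0$. Pairing the terms $\pm n$ gives, for small $z$,

$$zA(z)=\frac t{\sinh t}+4t\sum_{n\ge1}\sum_m(-1)^{n-1}q^{n(n+Nm)/2}\sinh mt
=1+4\sum_{k\ge2}S_{k,N}\frac{t^k}{(k-1)!}. \tag{3}$$

**Lemma 2.** *With $\omega=nN\tau+\ell$ and $\chi(n,\ell)=(-1)^{n+\ell}e^{-\pi in\ell/N}$, we have*

$$e^{-\pi z^2/(2v)}A(z)=\sum_{n,\ell\in\mathbb Z}\chi(n,\ell)\,\frac{e^{-\pi|\omega|^2/(2v)}}{z-\omega}. \tag{4}$$

*Proof.* Since $\omega^2=|\omega|^2+2i\omega\operatorname{Im}\omega$, we have

$$e^{-\pi\omega^2/(2v)}=e^{-\pi|\omega|^2/(2v)}\,q^{-n^2/2}\,e^{-\pi in\ell/N}.$$

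So the two sides of (4) have the same residues, and their difference $D$ is entire.

To bound $A$, shift the summation index in $A(z+N^2\tau)$ by $N$. As $N$ is odd, this gives

$$\begin{aligned}
e^{2\pi iz}A(z)+q^{-N^2/2}A(z+N^2\tau)
&=\pi\sum_{n\in\mathbb Z}(-1)^nq^{n^2/2}\,\frac{e^{2\pi iz}-q^{-nN}}{\sin\pi(z+nN\tau)}\\
&=2\pi i\,e^{\pi iz}\sum_{n\in\mathbb Z}(-1)^nq^{n(n-N)/2}=0,
\end{aligned}$$

because the terms $n$ and $N-n$ cancel. Also $A(z+1)=-A(z)$. It follows that

$$|A(z)|\,e^{\pi(\operatorname{Im}z)^2/v}=\big|e^{-\pi z^2/(2v)}A(z)\big|\,e^{\pi|z|^2/(2v)}$$

has periods $1$ and $N^2\tau$.

Remove small disjoint open discs of equal radius around the lattice points. On the remaining set this periodic function is bounded, so the left side of (4) tends to $0$ there as $z\to\infty$. So does the right side, by dominated convergence. By the maximum principle on the discs, $D\to0$ in the whole plane. Liouville's theorem gives $D=0$. ∎

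Define $h_{k,N}\in\mathbb Q[[q]]$ by

$$\sum_{k\ge0}h_{k,N}\,t^k=e^{E_2t^2/(6N^2)}\Big(1+4\sum_{k\ge2}S_{k,N}\frac{t^k}{(k-1)!}\Big). \tag{5}$$

In particular, $h_{0,N}=1$.

**Corollary 3.** *We have $h_{k,N}\in M_k(\Gamma_0(N^2))$.*

*Proof.* Let $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(N^2)$ and $J=c\tau+d$. Then

$$nN\gamma\tau+\ell=\frac{n'N\tau+\ell'}{J},\qquad (n',\ell')=\Big(an+\frac cN\,\ell,\ \ Nbn+d\ell\Big).$$

The map $(n,\ell)\mapsto(n',\ell')$ is an automorphism of $\mathbb Z^2$. It preserves both factors of

$$\chi(n,\ell)=(-1)^{n+\ell+n\ell}\cdot\big(-e^{-\pi i/N}\big)^{n\ell}.$$

Indeed, the first factor is $1$ on $2\mathbb Z^2$ and $-1$ elsewhere. For the second, $-e^{-\pi i/N}$ is an $N$th root of unity, and $n'\ell'\equiv ad\,n\ell\equiv n\ell\pmod N$.

Since $\operatorname{Im}\gamma\tau=\operatorname{Im}\tau/|J|^2$, the substitution

$$(z,\tau)\mapsto(z/J,\gamma\tau) \tag{6}$$

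therefore just permutes the terms $\chi(n,\ell)\,e^{-\pi|\omega|^2/(2v)}\,z/(z-\omega)$. By Lemma 2, it fixes $e^{-\pi z^2/(2v)}zA$. By (F1), it also fixes

$$e^{E_2^*t^2/(6N^2)}=e^{E_2t^2/(6N^2)}\,e^{\pi z^2/(2v)}.$$

By (3), the product of these two functions is the series (5). Its invariance under (6) says that $h_{k,N}(\gamma\tau)=J^kh_{k,N}(\tau)$.

Finally, $h_{k,N}$ is a polynomial in $E_2$ and the $S_{j,N}$. For $s\ge1$, the coefficient of $q^s$ in $S_{j,N}$ has absolute value at most $(2s)^j$. So $h_{k,N}$ has polynomially bounded coefficients, and (F2) applies. ∎

## 4. Parts (b), (c) and (d)

Solving (5) for $S_{k,N}$ gives

$$S_{k,N}=\frac{(k-1)!}4\sum_{j=0}^{k/2}\frac1{j!}\Big(-\frac{E_2}{6N^2}\Big)^jh_{k-2j,N}. \tag{7}$$

By Corollary 3, $S_{k,N}$ is thus quasimodular of weight $k$ on $\Gamma_0(N^2)$.

**Proof of (d).** Take $N=1$ and $N=p$, and use (2). ∎

**Proof of (b).** Put $k'=k+\phi(p^r)$. Then $k'-1\ge r$, and $S_{k',p}$ is $p$-integral by (F3). By (2) and (a),

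$$\mathcal Q_{k'}\equiv\mathcal Q_{k'}^{(p)}\equiv\mathcal Q_k^{(p)}\pmod{p^r}.$$

By (7) and (F4), $\mathcal Q_{k'}=S_{k',1}$ is a $p$-adic modular form of weight $k'$. As $r\to\infty$, these forms converge uniformly to $\mathcal Q_k^{(p)}$, and their weights converge to $k$ in $\varprojlim\mathbb Z/\phi(p^r)\mathbb Z$. So $\mathcal Q_k^{(p)}$ is a $p$-adic modular form of weight $k$. ∎

**Proof of (c).** By (F3), $\alpha_k$ is $p$-integral for $k<p-1$, and so is $p\alpha_{p-1}$. Since $p\ge5$, equation (2) shows that $\mathcal Q_k-\mathcal Q_k^{(p)}\equiv0\pmod p$ in both cases. It therefore suffices to treat the $p$-integral series

$$f=\mathcal Q_k\quad(k<p-1),\qquad f=\mathcal Q_k-\alpha_kE_k\quad(k=p-1).$$

By (7) with $N=1$,

$$f=\sum_{j=0}^{k/2}g_jE_2^j,\qquad g_j\in M_{k-2j}(\mathrm{SL}_2(\mathbb Z)),\qquad g_{k/2}=\frac{(k-1)!}{4\,(k/2)!\,(-6)^{k/2}}.$$

The constant $g_{k/2}$ is a $p$-adic unit because $k<p$. By (5), $h_{i,1}$ is $p$-integral for $i<p-1$. Hence $g_j$ is $p$-integral for $j\ge1$. So is $g_0$, because $f$ is.

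By (F5), $f$ is congruent modulo $p$ to the modular form

$$g=\sum_{j=0}^{k/2}g_j\,E_{p+1}^{\,j}\,E_{p-1}^{\,k/2-j},$$

which has weight $k(p+1)/2$. Modulo $\tilde E_{p-1}$, the polynomial $\tilde g$ is a nonzero constant times $\tilde E_{p+1}^{\,k/2}$. By coprimality, $\tilde E_{p-1}\nmid\tilde g$. So the filtration is $k(p+1)/2$, by (F5). ∎

This completes the proof of the Theorem.

**Example.** From the definition, $S_{2,5}=-\frac1{24}+q^3-q^7+3q^8+O(q^{10})$. Then (2) gives

$$\mathcal Q_2^{(5)}=\tfrac16+q+3q^2-q^3+7q^4+6q^5+12q^6+13q^7+13q^9+O(q^{10}),$$

in agreement with the example in [GJT].
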